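# The sharp form of Rubio de Francia's maximal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponent for maximal functions of measures with Fourier decay of order $a>1/2$, in every dimension, and prove restricted weak type at that exponent. With an additional Frostman condition of order $b$, we do the same for all $b\le d-1+a$. On the line, for $a<b<1$, we use incidence geometry to go strictly below the exponent of Ham, Kah, Lee and Li. We also show that the hypothesis $a>1/2$ cannot be relaxed, which answers a question of Łaba and Pramanik.

## 1. Results

For a compactly supported complex Borel measure $\mu$ on $\mathbb R^d$, put
$$\mu_t*f(x)=\int f(x-ty)\,d\mu(y),\qquad M_\mu f=\sup_{t>0}|\mu_t*f|,\qquad M^{\rm loc}_\mu f=\sup_{1\le t\le2}|\mu_t*f|.$$
Estimates are understood a priori for Schwartz functions. Write $\langle\xi\rangle=1+|\xi|$ and $e(s)=e^{2\pi is}$. Let $\mathcal M_d(a,b)$ be the class of such measures with
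$$|\widehat\mu(\xi)|\lesssim\langle\xi\rangle^{-a},\qquad |\mu|(B(x,r))\lesssim r^b .$$
The second condition is vacuous for $b=0$. For $a>1/2$ define the increasing function
$$P(\gamma)=\frac{2a-1+2\gamma}{2a-1+\gamma}.$$

### Previous results

- Rubio de Francia [RdF, Theorem A] proved that $M_\mu$ is bounded on $L^p$ for $p>P(1)=\frac{2a+1}{2a}$. For $a<\frac{d+1}2$, his multiplier theorem [RdF, Theorem B] also gives the open range $p>P(\frac{d+1}2-a)=\frac{2d}{d+2a-1}$.
- Ham, Kah, Lee and Li [HKLL, Theorems 1.2 and 1.3] proved restricted weak type at $P(1)$. For positive $\mu$ and $b>d-1$ they proved it at $P(d-b)$.
- Optimality was known from special families. These are spheres, for which $2a$ is an integer, and the densities $(1-|x|^2)_+^{\alpha-1}$, for which $b=a+\frac{d-1}2$. See [HKLL, §§1.1, 3.3].

I know of no later improvement of these bounds.

### New results

**Theorem 1.** *Let $\frac12<a<\frac{d+1}2$, $0\le b<d$, and*
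$$\gamma=\min\Big\{1,\ d-b,\ \frac{d+1}2-a\Big\}.$$

*(i) For every $\mu\in\mathcal M_d(a,b)$, the operator $M_\mu$ maps $L^{P(\gamma),1}$ to $L^{P(\gamma),\infty}$.*

*(ii) If $b\le d-1+a$, there is a positive $\mu\in\mathcal M_d(a,b)$ such that $M_\mu^{\rm loc}$ is not of restricted weak type $(p,q)$ for any $p<P(\gamma)$ and any $q$.*

Part (i) contains both endpoint theorems of [HKLL]. It lowers their endpoint when $a>\frac{d-1}2$ and $b<a+\frac{d-1}2$. For example, for $d=2$, $a=1$, $b=0$ the endpoint moves from $3/2$ to $4/3$.

Part (ii) covers every $b$ when $a\ge1$, and every $a$ when $b\le d-1$. In particular, under Fourier decay alone the critical exponent is exactly
$$\min\Big\{\frac{2a+1}{2a},\ \frac{2d}{d+2a-1}\Big\}.$$

On the line, the restriction $b\le a$ in (ii) is exactly right: beyond it, the open range of $p$ can be enlarged.

**Theorem 2.** *Let $\frac12<a<b<1$ and $\mu\in\mathcal M_1(a,b)$. Then $M_\mu$ is bounded on $L^p(\mathbb R)$ for*
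$$p>p_1:=1+\frac{1-b^2}{b(1+4a-3b)}.$$

The best previous exponent here was $P(1-b)$, and
$$P(1-b)-p_1=\frac{2(1-b)^2(b-a)}{b(2a-b)(1+4a-3b)}>0.$$
If $a\downarrow\frac12$ and then $b\uparrow1$, the old exponent tends to $2$ and the new one to $5/3$.

**Theorem 3.** *In each of the following cases there is a compactly supported $\mu$ for which $M^{\rm loc}_\mu$ is unbounded on $L^p(\mathbb R^d)$ for every $p<\infty$.*

*(i) $d\ge2$, and $\mu$ is a signed measure with $|\widehat\mu(\xi)|\lesssim\langle\xi\rangle^{-1/2}$.*

*(ii) $d\ge1$, and $\mu$ is a singular probability measure with*
$$|\widehat\mu(\xi)|\lesssim\langle\xi\rangle^{-1/2}\omega(|\xi|),\qquad \mu(B(x,r))\lesssim r^d\omega(1/r),$$
*where $\omega:[0,\infty)\to[1,\infty)$ is any prescribed nondecreasing unbounded function.*

By (i), Bourgain's circular maximal theorem [B2] does not extend to all signed measures with the Fourier decay of the circle. Łaba and Pramanik [ŁP, §1.3.2] asked whether maximal estimates can be based solely on decay of order $a<1/2$. By (ii), they cannot. Cantor sets with unbounded maximal operator were already known without the decay requirement; see [Ke].

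Finally, for $b<d-1$ it is suggested in [HKLL, §4.1] that the condition
$$2a+\frac{d-b-1}{q}\ge\frac{d+2a-b}{p}\tag{1}$$
is necessary for $M_\mu^{\rm loc}:L^p\to L^q$. This is verified there when $2a=b$ is an integer.

**Corollary 4.** *Let $\frac12<a<\frac{d+1}2$ and $0\le b<d-1$. Condition (1) is necessary for $M^{\rm loc}_\mu:L^p\to L^q$ to hold for all $\mu\in\mathcal M_d(a,b)$ if and only if $b\ge2a$.*

I do not determine the optimal exponent for $b>d-1+a$, and do not claim that $p_1$ is optimal. The exact order $a=1/2$ is not settled here for positive measures or for $d=1$.

## 2. The endpoint bound

We follow the Hardy space scheme of [RdF] and [HKLL]. The new step is the atomic estimate in Lemma 5.

After a dilation, assume $\operatorname{supp}\mu\subset B(0,1)$. Fix $\varphi\in C_c^\infty(B(0,1/4))$ such that $\widehat\varphi-1$ vanishes to high order at $0$, and let $\psi=\varphi-2^{-d}\varphi(\cdot/2)$. For $N=2,4,8,\dots$ set
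$$\psi^N=N^d\psi(N\cdot),\qquad K^N=\mu*\psi^N,\qquad T_N^kf=\sup_{2^k\le t\le2^{k+1}}|K^N_t*f|,\qquad T_Nf=\sup_{k\in\mathbb Z}T_N^kf.$$
Then $M_\mu f\lesssim M_{HL}f+\sum_NT_Nf$, where $M_{HL}$ is the Hardy–Littlewood maximal operator.

Since $\mu=\zeta\mu$ for some $\zeta\in C_c^\infty$, we also have $|\nabla\widehat\mu|=|\nabla\widehat\zeta*\widehat\mu|\lesssim\langle\xi\rangle^{-a}$. Hence
$$|\widehat{K^N}(\xi)|+N^{-1}|\xi\cdot\nabla\widehat{K^N}(\xi)|\lesssim N^{-a}\Omega(\xi/N),\qquad \Omega(\eta)=\min(|\eta|,|\eta|^{-1})^{d+1}.\tag{2}$$
The inequality $\sup_{[1,2]}|u|^2\lesssim\int_1^2(N|u|^2+N^{-1}|u'|^2)\,dt$ and Plancherel's theorem give the first of the bounds
$$\|T_N^0f\|_2\lesssim N^{\frac12-a}\|\Omega(\cdot/N)\widehat f\|_2,\qquad \|T_Nf\|_2\lesssim N^{\frac12-a}\|f\|_2.\tag{3}$$
The second follows by rescaling and summing squares, because $\sum_k\Omega(2^k\eta)^2\lesssim1$.

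**Lemma 5.** *Let $0<\rho\le1$. Suppose $\mathfrak a$ is supported in $B(0,\rho)$, $|\mathfrak a|\le\rho^{-d}$, and $\int\mathfrak a=0$. Put $r=\max(\rho,1/N)$ and $c=\min(1,N\rho)$. Then $\|T_N^0\mathfrak a\|_1\lesssim c\,r^{-\gamma}$.*

*Proof.* For $1\le t\le2$ we have $|\psi_t^N*\mathfrak a|\lesssim c\,r^{-d}1_{B(0,2r)}$, using the cancellation of $\mathfrak a$ when $\rho<1/N$. So $T_N^0\mathfrak a$ vanishes for $|x|>4$, and
$$T_N^0\mathfrak a(x)\lesssim c\,r^{-d}\sup_{1\le t\le2}|\mu|\{y:|x-ty|\le2r\}.$$
We estimate the $L^1$ norm in three ways.

First, the Frostman condition gives the bound $c\,r^{b-d}$.

Second, the supremum is at most $|\mu|\{y:\operatorname{dist}(x,[y,2y])\le2r\}$. The $2r$-neighbourhood of the segment $[y,2y]$ has volume $O(r^{d-1})$, so Fubini's theorem gives the bound $c\,r^{-1}$.

Third, $\|\Omega(\cdot/N)\widehat{\mathfrak a}\|_2\lesssim c\,r^{-d/2}$. This follows from Plancherel's theorem if $\rho\ge1/N$, and from $|\widehat{\mathfrak a}(\xi)|\lesssim\rho|\xi|$ otherwise. By Cauchy–Schwarz and (3), we get the bound
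$$c\,N^{\frac12-a}r^{-d/2}\le c\,r^{a-\frac{d+1}2}.\qquad\square$$

**Proof of Theorem 1(i).** We first show that
$$\|T_Nf\|_1\lesssim N^\gamma\|f\|_{H^1}.$$
An atomic decomposition converges in $L^1$ and each $K_t^N$ is bounded, so it suffices to treat one atom $\mathfrak a$. By translation and dilation invariance we may take it adapted to the unit ball.

The supremum over $t\le1$ is supported in $B(0,3)$, so it has $L^1$ norm $O(1)$ by (3). For $k\ge0$, rescale and apply Lemma 5 with $\rho=2^{-k}$. Since $\gamma>0$,
$$\sum_{k\ge0}\|T_N^k\mathfrak a\|_1\lesssim\sum_{k\ge0}\min(1,N2^{-k})\min(2^k,N)^\gamma\lesssim N^\gamma .$$

Now linearize the supremum and interpolate with (3). This gives
$$\|T_N\|_{L^p\to L^p}\lesssim N^{(2a-1+2\gamma)\left(\frac1p-\frac1{P(\gamma)}\right)},\qquad 1<p\le2.$$
The exponent changes sign at $P(\gamma)\in(1,2)$. Bourgain's summation lemma ([B1]; see [HKLL, Lemma 2.1]), applied with one $p$ on each side of $P(\gamma)$, shows that $\sum_NT_N$ maps $L^{P(\gamma),1}$ to $L^{P(\gamma),\infty}$. $\square$

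## 3. A larger range on the line

We use the two-ends Furstenberg estimate in the following form.

**Theorem (Wang–Wu).** *Fix $0<\varepsilon<1$ and $C_0\ge1$, and let $\Delta\le1$ be dyadic. Let $\mathcal L$ be a finite family of lines $z=u-ty$ with $(u,t)\in[0,1]\times[1,2]$. Assume that every disc of radius $r\ge\Delta$ contains at most $C_0r/\Delta$ of the pairs $(u,t)$. For each $l\in\mathcal L$, let $Y_l\subset[0,1)$ be a union of dyadic $\Delta$-intervals such that $|Y_l|\ge\sigma$ and*
$$|Y_l\cap I|\le C_0|I|^\varepsilon|Y_l|\quad\text{for all intervals with }|I|\ge\Delta.$$
*Then the $\Delta$-neighbourhood of $\bigcup_l\{(y,z)\in l:y\in Y_l\}$ has area $\gtrsim_{\varepsilon,C_0}\Delta^{1+2\varepsilon}\sigma^{3/2}\,\#\mathcal L$.*

This is [WW, Theorem 1.5] for Katz–Tao $(\Delta,1)$-sets of lines, with two-ends parameters $(\varepsilon,\varepsilon^2)$. To match the formulation there, pass to a $\Delta$-separated subfamily of comparable size and shade $l$ by $\Delta$-balls centred on $l$ above $Y_l$.

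**Proposition 6.** *Let $\delta<1$ be dyadic and $H>0$. Let $S\subset[-2,2)$ and $E\subset\mathbb R$ be finite unions of dyadic $\delta$-intervals, with $H|S\cap I|\lesssim|I|^b$ for all intervals $I$. Put*
$$Gf(x)=\sup_{1\le t\le2}H\int_S|f(x-ty)|\,dy,\qquad F=\{G1_E>\lambda\},\qquad s=\frac32+\frac1{2b}.$$
*Then for all $\lambda,\varepsilon>0$,*
$$\lambda|F|\lesssim H|E|,\qquad \lambda^s|F|\lesssim_\varepsilon\delta^{-\varepsilon}H^{3/2}|S||E|.\tag{4}$$

*Proof.* The first bound follows from $G1_E\le H\,1_{[-4,4]}*1_E$.

For the second we begin with Wolff's two-ends reduction. For $x\in F$ choose $t(x)\in[1,2]$ at which the expression defining $G1_E(x)$ exceeds $\lambda$. Let $Y_x$ be the union of those $\delta$-intervals of $S$ that contain a point $y$ with $x-t(x)y\in E$. Then $|Y_x|>\lambda/H$.

Among dyadic intervals with $\delta\le|I|\le1$, let $I_x$ maximize $|Y_x\cap I|\,|I|^{-\varepsilon}$. Comparing with the four unit intervals in $[-2,2)$, and then using the hypothesis on $S$, we find
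$$|Y_x\cap I_x|\ge\frac{\delta^\varepsilon\lambda}{4H},\qquad |I_x|\gtrsim(\delta^\varepsilon\lambda)^{1/b}.\tag{5}$$

For dyadic intervals $I=[y_0,y_0+\ell)$ and $W=[z_0,z_0+\ell)$, set
$$F_{I,W}=\{x\in F:\ I_x=I,\ x-t(x)y_0\in W\}.$$
Let $\Delta=\delta/\ell$, and let $X$ be a maximal $\Delta$-separated subset of $F_{I,W}$. Then $F_{I,W}$ has outer measure at most $2\Delta\#X$.

Rescale $I\times W$ to the unit square. For $x\in X$, the line $z=x-t(x)y$ becomes $z=u-ty$, where $t=t(x)$, $u\in[0,1)$, and
$$x=z_0+\ell u+ty_0.$$
Thus $x$ is a $3$-Lipschitz function of $(u,t)$. Since $X$ is $\Delta$-separated, a disc of radius $r\ge\Delta$ contains $O(r/\Delta)$ of these pairs.

The rescaled sets $Y_x\cap I$ satisfy the non-concentration hypothesis of the Wang–Wu theorem, by the maximality of $I_x$. By (5), they have measure at least $\sigma=\delta^\varepsilon\lambda/(4H\ell)$.

Before rescaling, every point $(y,x-t(x)y)$ with $y\in Y_x\cap I$ lies within $2\delta$ of $(S\cap I)\times(E\cap5W)$. This product is a union of $\delta$-squares. The Wang–Wu theorem therefore gives
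$$\Delta^{1+2\varepsilon}\sigma^{3/2}\,\#X\lesssim\ell^{-2}|S\cap I|\,|E\cap5W|,$$
and hence
$$|F_{I,W}|\lesssim\delta^{-4\varepsilon}(H/\lambda)^{3/2}\ell^{-1/2}|S\cap I|\,|E\cap5W|.$$
Sum over $I$ and $W$ of length $\ell$, and then over dyadic $\ell\gtrsim(\delta^\varepsilon\lambda)^{1/b}$. After renaming $\varepsilon$, this is (4). $\square$

**Proof of Theorem 2.** Put
$$p(\theta)=1+\theta(s-1),\qquad \theta_0=\frac{2(1-b)}{1+4a-3b}<\frac23.$$
Then $p(\theta_0)=p_1$ and $p(2/3)<2$. By interpolation with $L^\infty$, it suffices to prove weak type $(p,p)$ for $p_1<p<p(2/3)$. Below, $\eta$ denotes a small positive number that is independent of $N$ and may decrease from line to line.

*Step 1: the local bound $\|T_N^0\|_{L^p\to L^p}\lesssim N^{-\eta}$.* Let $\delta=1/N$ and $K=K^N$. Define
$$K^\sharp=\sum_D\Big(\sup_{3D}|K|\Big)1_D,$$
where $D$ runs over dyadic $\delta$-intervals. Let $\bar f$ equal the average of $|f|$ on each $D$. Then $\|\bar f\|_p\le\|f\|_p$, and $|K_t*f|\le K^\sharp_t*\bar f$ for $1\le t\le2$.

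The function $K^\sharp$ vanishes outside $[-2,2)$ and satisfies $K^\sharp(y)\lesssim N|\mu|(B(y,3\delta))$. Therefore
$$K^\sharp\lesssim N^{1-b},\qquad \int_IK^\sharp\lesssim|I|^b\quad\text{for all intervals }I.$$
By (2) we also have
$$\|K^\sharp\|_2^2\lesssim\|K\|_2^2+\delta^2\|K'\|_2^2\lesssim N^{1-2a}.$$

For $H\in2^{\mathbb Z}$ with $H\lesssim N^{1-b}$, let $S_H=\{H/2<K^\sharp\le H\}$. Proposition 6 applies to $S_H$; call the corresponding operator $G_H$. Then
$$T_N^0f\le\sum_HG_H\bar f,\qquad |S_H|\lesssim H^{-2}N^{1-2a}.$$
The geometric mean of the two bounds in (4), with weights $1-\theta$ and $\theta$, is
$$\lambda^{p(\theta)}|\{G_H1_E>\lambda\}|\lesssim N^\varepsilon\Big(\frac H{N^{1-b}}\Big)^{1-\frac{3\theta}2}N^{1-b-\frac\theta2(1+4a-3b)}|E|.$$
For $\theta_0<\theta<2/3$ and small $\varepsilon$, the constant on the right is $O\big(N^{-\eta}(H/N^{1-b})^\eta\big)$.

Choose two such values of $\theta$, with $p(\theta)$ on either side of $p$. Marcinkiewicz interpolation, on functions constant on dyadic $\delta$-intervals, gives
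$$\|G_H\bar f\|_p\lesssim N^{-\eta}(H/N^{1-b})^\eta\|f\|_p.$$
Summing over $H$ proves the local bound.

*Step 2: all dilations.* This is a standard Calderón–Zygmund argument. Let $A=N^{-\eta}$ with $\eta\le a-\frac12$. Given $\lambda>0$, decompose $|f|^p$ at height $\alpha^p$, where $\alpha=\lambda/A$. We obtain $f=g+\sum_Qf_Q$, where the $f_Q$ have mean zero and are supported on disjoint dyadic intervals $Q$, and
$$\|g\|_2^2\lesssim\alpha^{2-p}\|f\|_p^p,\qquad \sum|Q|\lesssim\alpha^{-p}\|f\|_p^p,\qquad \sum\|f_Q\|_p^p\lesssim\|f\|_p^p.$$
By these bounds and (3), both $\bigcup9Q$ and $\{T_Ng>\lambda\}$ have measure $O(A^p\lambda^{-p}\|f\|_p^p)$.

Put $B_i=\sum_{|Q|=2^i}f_Q$. Outside $\bigcup9Q$ we have $T_N^kB_i=0$ for $i\ge k$. So, outside this set,
$$T_N(f-g)\le\sum_{n\ge1}\Big(\sum_k|T_N^kB_{k-n}|^p\Big)^{1/p}.\tag{6}$$
Cancellation and $\|K'\|_\infty\lesssim N^2$ give $T_N^0B_{-n}\lesssim N^22^{-n}\,1_{[-4,4]}*|B_{-n}|$. Together with Step 1 and scaling, this yields
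$$\|T_N^kB_{k-n}\|_p\lesssim\min(A,N^22^{-n})\|B_{k-n}\|_p.$$
The right side of (6) therefore has $L^p$ norm $O(A\log N\,\|f\|_p)$.

We conclude that $\|T_N\|_{L^p\to L^{p,\infty}}\lesssim N^{-\eta}\log N$. Since $L^{p,\infty}$ is normable, we can sum over dyadic $N$. $\square$

## 4. Optimality

The examples are sums of random translates of a thin box.

**Lemma 7.** *Let $1\le\kappa\le d$, $0\le\nu\le\kappa-1$ and $0<\beta\le\min(\lfloor\kappa\rfloor,\kappa-\nu)$. Suppose $a=\kappa-\beta-\nu/2>0$. There is a positive $\mu\in\mathcal M_d(a,d-\beta)$ such that restricted weak type $(p,q)$ of $M_\mu^{\rm loc}$ implies*
$$\frac\kappa p\le\kappa-\beta+\frac{\kappa-1-\nu}q.\tag{7}$$

*Proof.* Let $N=2^n$ be large. Let $B$ be a centred axis-parallel box of volume $N^{-\kappa}$, with all sides in $[1/N,1]$ and the last $\lfloor\kappa\rfloor$ sides equal to $1/N$. Let $\phi_B$ be a probability density on $B$, obtained by rescaling a fixed smooth bump function.

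Put $\lambda=N^{\beta-\kappa}$ and $m=\lceil N^\nu\rceil$, so that $m\lambda\le2$ and $\lambda\sqrt m\lesssim N^{-a}$. Choose $y_1,\dots,y_m$ independently according to a fixed density $\varrho\in C_c^\infty$ that is positive on $[-3,3]^d$. Set
$$\mu^N=\lambda\sum_{i=1}^m\phi_B(\cdot-y_i).$$

*Fourier decay.* Apply Hoeffding's inequality on an $N^{-d}$-net of $\{|\xi|\le N^2\}$. With probability $1-O(N^{-d})$,
$$\Big|\sum_ie(-y_i\cdot\xi)-m\widehat\varrho(\xi)\Big|\lesssim\sqrt{m\log N}$$
on the net. The left side is $O(m)$-Lipschitz, so the bound holds for all $|\xi|\le N^2$.

Also $|\widehat{\phi_B}(\xi)|\lesssim\langle\xi/N\rangle^{-2a}$. Using the trivial bound $m$ for the exponential sum when $|\xi|>N^2$, we obtain
$$|\widehat{\mu^N}(\xi)|\lesssim\langle\xi\rangle^{-a}\log N\quad\text{for all }\xi.\tag{8}$$

*The Frostman condition.* We have $\mu^N\lesssim\tilde\mu:=N^\beta\sum_i1_{y_i+3B}$. Let $Q$ be a dyadic cube of side $r\in[1/N,1]$. Each summand of $\tilde\mu$ gives $Q$ mass
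$$\lesssim N^{\beta-\lfloor\kappa\rfloor}r^{d-\lfloor\kappa\rfloor}\le r^{d-\beta}.$$
Moreover $\mathbb E\,\tilde\mu(Q)\lesssim m\lambda r^d\lesssim r^{d-\beta}$. By independence, $\mathbb E\exp(\tilde\mu(Q)/r^{d-\beta})\lesssim1$.

Only $O(N^d)$ cubes are relevant. So with probability $1-O(N^{-d})$, all of them satisfy $\tilde\mu(Q)\lesssim r^{d-\beta}\log N$.

If $y_i+B$ meets a cube of side $1/N$, then $y_i+3B$ contains that cube. Hence the density of $\mu^N$ is $O(N^\beta\log N)$, which handles radii below $1/N$. Thus
$$\mu^N(B(x,r))\lesssim r^{d-\beta}\log N\quad\text{for all }x,r.\tag{9}$$

*The lower bound.* If $x\in ty_i+B$ with $1\le t\le2$, then $x-t(y_i+B)\subset3B$. So $M^{\rm loc}_{\mu^N}1_{3B}\ge\lambda$ on
$$F=[1,2]^d\cap\bigcup_i\bigcup_{1\le t\le2}(ty_i+B).$$
Fix $x\in[1,2]^d$. The boxes $t^{-1}(x-B)$ with $t\in[1,2]\cap\frac8N\mathbb Z$ are disjoint, as their last coordinates show. They lie in $[-3,3]^d$ and have total volume $\gtrsim N^{1-\kappa}$. Therefore
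$$\mathbb P(x\in F)\ge1-(1-cN^{1-\kappa})^m\gtrsim N^{1+\nu-\kappa}\ge N^{1-d}.$$
This is much larger than the probability that (8) or (9) fails. So some realization satisfies (8), (9) and $|F|\gtrsim N^{1+\nu-\kappa}$.

Fix such a realization for each large $n$, and let $\mu=\sum_nn^{-3}\mu^{2^n}$. By (8) and (9), $\mu\in\mathcal M_d(a,d-\beta)$. By positivity, restricted weak type $(p,q)$ forces
$$n^{-3}N^{\beta-\kappa}N^{(1+\nu-\kappa)/q}\lesssim N^{-\kappa/p}.$$
Letting $n\to\infty$ gives (7). $\square$

**Proof of Theorem 1(ii).** Take $\beta=\gamma$, $\kappa=2a+2\gamma-1$ and $\nu=\kappa-1$. We have $\kappa\le d$ because $\gamma\le\frac{d+1}2-a$. The hypothesis $b\le d-1+a$ gives $a+\gamma\ge1$, that is, $\kappa\ge1$.

Since $\gamma\le1$, Lemma 7 applies. Its measure lies in $\mathcal M_d(a,d-\gamma)\subset\mathcal M_d(a,b)$, and (7) reads $p\ge\kappa/(\kappa-\gamma)=P(\gamma)$. $\square$

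**Proof of Corollary 4.** If $b\ge2a$, apply Lemma 7 with $\beta=d-b$, $\nu=2a$ and $\kappa=d-b+2a$. Then (7) is (1).

Suppose $b<2a$. By (3), Hölder and Hausdorff–Young,
$$\|T_N^0f\|_2\lesssim N^{\frac12-a+d(\frac1p-\frac12)}\|f\|_p,\qquad 1\le p\le2.$$
So $M^{\rm loc}_\mu:L^p\to L^2$ for $\frac{2d}{d+2a-1}<p\le2$. At $p=\frac{2d}{d+2a-1}$ and $q=2$, the right side of (1) exceeds the left side by $(2a-b)(2a-1)/(2d)>0$. Thus (1) fails for some exponents at which the bound holds. $\square$

## 5. The threshold $a=1/2$

It suffices to prove Theorem 3(i) for $d=2$ and Theorem 3(ii) for $d=1$. Taking the product with a smooth compactly supported probability density in the remaining variables preserves all the stated properties.

### Proof of Theorem 3(i)

We combine multipliers whose phases are homogeneous of degree zero with a Venetian blind construction of Besicovitch type.

*Building blocks.* Choose $U$ such that $\widehat U\ge0$ is smooth, has integral $1$, and is supported in $[-\frac1{10},\frac1{10}]\times[1,2]$. Then
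$$\operatorname{Re}U(v)\ge\tfrac23\quad\text{if }|v_1|\le1,\ |v_2|\le\tfrac1{100}.$$
Let $\chi\in C_c^\infty(\mathbb R\times(\frac12,5))$ equal $1$ on $[-1,1]\times[1,4]$. For $R\ge1$ define
$$\widehat{k_R}(\eta)=\chi(\eta)\,e(R\eta_1/\eta_2),\qquad \widehat{g_R}(\eta)=\widehat U(\eta)\,e(-R\eta_1/\eta_2).$$
The phase is dilation invariant, so
$$(k_R)_t*g_R=U\qquad(1\le t\le2).\tag{10}$$

Integrating first in $\eta_1$ gives
$$|k_R(v)|\lesssim\int_{1/2}^5\langle v_1+R/\eta_2\rangle^{-4}d\eta_2,\qquad |g_R(v)|\lesssim\int_1^2\langle v_1-R/\eta_2\rangle^{-4}d\eta_2.$$
For $|v|\ge CR$, both functions are $O(|v|^{-4})$ by non-stationary phase. Hence
$$|k_R(v)|+|g_R(v)|\lesssim R^{-1}\langle v/R\rangle^{-4},\qquad |g_R(v)|\lesssim R^{-2}\langle v/R\rangle^{-4}\ \text{ if }|v_1|\le R/4.\tag{11}$$
In particular $\|k_R\|_1\lesssim R$.

*The Venetian blind.* Let $J$ be a large integer. All constants below are independent of $J$. For $1\le j\le J$ put
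$$R_1=100J,\quad R_{j+1}=R_j^5,\quad N_j=J^2R_j^2,\quad s_j=j/J,\quad \rho=1/R_1.$$
With $\{\cdot\}$ denoting the fractional part, let
$$h(u)=\frac1J\sum_{i=1}^J\frac{\{R_iu\}}{R_i}.$$
For integers $0\le m<\rho R_j$ set
$$z_{j,m}=\Big(\frac m{R_j},\,h\Big(\frac m{R_j}\Big)\Big),\qquad c_{j,m}=h\Big(\frac m{R_j}\Big)-\frac{s_jm}{R_j}=-\frac1J\sum_{i\le j}\frac{\lfloor R_im/R_j\rfloor}{R_i}.$$
Each term of the last sum is nondecreasing in $m$, and the term $i=j$ equals $m/R_j$. So
$$|c_{j,m}|\le\rho,\qquad c_{j,m}-c_{j,m+1}\ge\frac1{JR_j}.\tag{12}$$
Also, since $R_i$ divides $R_j$ for $i\le j$,
$$0\le h(u)-s_ju-c_{j,m}\le\frac1{R_{j+1}}\le\frac1{100N_j}\quad\text{if }m=\lfloor R_ju\rfloor.\tag{13}$$

*The kernel and the test function.* Let $L_jx=(R_jx_1,\,N_j(x_2-s_jx_1))$ and $\mathbf e=(0,1)$. Define $K=\sum_jK_j$ and $f=\sum_jf_j$ by
$$K_j(y)=N_j^{-1/2}(\det L_j)\,k_{R_j}(L_j(y-\mathbf e)),\qquad f_j(x)=R_j\sum_mg_{R_j}(L_j(x-z_{j,m})).$$
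Then $\|K_j\|_1\lesssim1/J$ and $|\widehat{K_j}|\lesssim N_j^{-1/2}$. On the support of $\widehat{K_j}$ we have $N_j/2\le\xi_2\le5N_j$ and $|\xi|\lesssim N_j$. Therefore
$$\|K\|_1\lesssim1,\qquad |\widehat K(\xi)|\lesssim\langle\xi\rangle^{-1/2}.\tag{14}$$

For $1\le t\le2$ and $i\ne j$, the Fourier supports give $(K_i)_t*f_j=0$. So (10) yields
$$K_t*f(x)=\frac1J\sum_{j,m}U\big(L_j(x-t\mathbf e-z_{j,m})\big).$$
For $x\in F:=[0,\rho)\times[\frac32,2]$, take $t=x_2-h(x_1)\in[1,2]$. The argument of $U$ is then
$$\big(R_jx_1-m,\ N_j(h(x_1)-s_jx_1-c_{j,m})\big).$$
Fix $j$. By (13), the term $m_0=\lfloor R_jx_1\rfloor$ has real part at least $2/3$. For $m\ne m_0$, the second coordinate has size $\gtrsim JR_j|m-m_0|$ by (12), so these terms sum to $O(1/J)$. Consequently
$$M_K^{\rm loc}f\ge\tfrac12\quad\text{on }F.\tag{15}$$

*The size of $f$.* By (11),
$$|f_j(x)|\lesssim\langle x_1\rangle^{-2}\sum_m\big\langle J^2R_j(x_2-s_jx_1-c_{j,m})\big\rangle^{-2}.$$
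With (12) this gives $\|f_j\|_\infty\lesssim1$ and $\|f_j\|_1\lesssim\rho J^{-2}$.

Moreover $|f_j|\lesssim1/J$ outside
$$D_j=\{|x_1|\ge\tfrac18,\ |x_2-s_jx_1|\le2\rho\}.$$
Indeed, if $|x_1|<1/8$, the second bound in (11) gains a factor $1/R_j$. If $|x_2-s_jx_1|>2\rho$, each of the $\rho R_j$ terms is at most $(J^2R_j\rho)^{-2}$.

The sets $D_j$ are disjoint because $1/(8J)>4\rho$. Hence $\|f\|_\infty\lesssim1$ and $\|f\|_1\lesssim\rho/J$, so
$$\|f\|_p\lesssim(\rho/J)^{1/p}.\tag{16}$$

*Conclusion.* Fix $\zeta\in C_c^\infty$, independent of $J$, equal to $1$ on a sufficiently large ball. Since $|L_jy|\gtrsim R_j|y|$, the non-stationary phase bound gives $\|(1-\zeta)K\|_1\lesssim\sum_jR_j^{-2}\lesssim J^{-2}$. So $\zeta K$ satisfies (14), and it satisfies (15) with $1/4$ in place of $1/2$. As $|F|=\rho/2$, (16) gives
$$\|M^{\rm loc}_{\zeta K}\|_{L^p\to L^p}\gtrsim J^{1/p}.$$

Let $\mathcal X$ be the Banach space of measures on $\operatorname{supp}\zeta$ with finite norm $\|\mu\|+\sup\langle\xi\rangle^{1/2}|\widehat\mu(\xi)|$. The maps $\mu\mapsto\|M_\mu^{\rm loc}f\|_p$, for Schwartz $f$ with $\|f\|_p\le1$, are continuous seminorms on $\mathcal X$. We have shown that they are not uniformly bounded. By the Banach–Steinhaus theorem, the set of $\mu\in\mathcal X$ with $M^{\rm loc}_\mu$ bounded on $L^p$ is meagre.

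So some $\mu\in\mathcal X$ gives an operator that is unbounded for every integer $p$. Boundedness for one $p$ implies boundedness for all larger $p$, by interpolation with $L^\infty$. Hence the operator is unbounded for every $p<\infty$, and the same holds for at least one of $\operatorname{Re}\mu$ and $\operatorname{Im}\mu$. $\square$

### Proof of Theorem 3(ii)

As in Kaufman's construction [Ka], we multiply rapidly oscillating densities. Here their phases are curved. For a measure $\sigma$ on $\mathbb R$ put
$$\|\sigma\|_*=\sup_\xi\frac{\langle\xi\rangle^{1/2}|\widehat\sigma(\xi)|}{\omega(|\xi|)}+\sup_{I}\frac{|\sigma(I)|}{|I|\,\omega(1/|I|)},$$
where $I$ runs over intervals.

Let $v\in C_c^\infty((1,2))$, let $\phi$ be smooth and $1$-periodic with mean $1$, and let $\Phi(w)$ be $1/w$ or $\log w$. We claim that
$$\|v\cdot(\phi(R\Phi)-1)\|_*\to0\quad\text{as }R\to\infty.\tag{17}$$
Both $\Phi'$ and $\Phi''$ are bounded away from zero on $[1,2]$. Van der Corput's lemma and integration by parts give, uniformly in integers $k\ne0$,
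$$\Big|\int v\,e(kR\Phi-\xi w)\,dw\Big|\lesssim_v(R+|\xi|)^{-1/2},\qquad \Big|\int_Iv\,e(kR\Phi)\,dw\Big|\lesssim_v\min(|I|,R^{-1}).$$
Summing the Fourier series of $\phi$ and using $\omega\to\infty$ proves (17).

Write $\|\theta\|_{\mathbb T}$ for the distance from $\theta$ to $\mathbb Z$. Start with a probability density $v_1\in C_c^\infty((1,2))$. For $n\ge2$, take a smooth $1$-periodic $\phi_n\ge0$ of mean $1$, supported in $\{\|\theta\|_{\mathbb T}\le n^{-2}\}$. Set
$$v_n(w)=v_{n-1}(w)\,\phi_n(L_n/w)\,\phi_n(N_n\log w).$$
By (17), we can choose first a large $L_n\in\mathbb N+\frac1n$ and then $N_n\ge n^3L_n^2$ so that $\|v_n-v_{n-1}\|_*\le2^{-n}/\omega(0)$.

The $v_n$ converge weakly to a positive measure $\sigma$ of mass at least $1/2$, with $\|\sigma\|_*<\infty$. On its support, for every $n\ge2$,
$$\|L_n/w\|_{\mathbb T}\le n^{-2},\qquad \|N_n\log w\|_{\mathbb T}\le n^{-2}.\tag{18}$$
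In particular the support is Lebesgue null. Let $\mu$ be the image of $\sigma$ under $y=1-w$, normalized to have mass $1$.

Fix $n$, and write $L=L_n$ and $N=N_n$. Given $x\in[\frac32,2]$, choose an integer $0\le k<n$ with $\|N\log x-k/n\|_{\mathbb T}\le1/n$. Put $c=kL/N$ and $t=x/(1+c)\in[1,2]$.

For $y=1-w\in\operatorname{supp}\mu$ we have $x-ty=t(w+c)\in[1,4]$. Taylor expansion gives
$$N\log(x-ty)=(N\log x-kL)+N\log w+\frac{kL}w+\mathcal E,\qquad |\mathcal E|\le Nc^2\le\frac1n.$$
By (18) and $kL\equiv k/n\pmod 1$, each of the four terms is within $1/n$ of an integer. Hence
$$x-t\operatorname{supp}\mu\subset E_n:=\{z\in[1,4]:\|N\log z\|_{\mathbb T}\le4/n\}.$$
So $M_\mu^{\rm loc}1_{E_n}=1$ on $[\frac32,2]$, while $|E_n|\lesssim1/n$. Testing on smooth majorants of $1_{E_n}$ and letting $n\to\infty$ rules out every $L^p$ bound with $p<\infty$. $\square$
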